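\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A proof of the Pomeranchuk effect in homogeneous fermionic Hubbard gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heating a repulsive lattice Fermi gas can lower its doublon fraction $D$. In the three-dimensional SU(2) Hubbard model, this Pomeranchuk effect has been measured at half filling for three interaction strengths, and is otherwise known from numerical and approximate calculations. Here we prove it on the infinite cubic lattice in three regimes: at every repulsion $U>0$ when the filling is below a $U$-independent threshold, at every filling when $U$ is large, and at and near half filling when $U$ is small. In the dilute limit we express $D$ exactly through the collision time of two random walks. The effect is large there. At $U=10t$ the ground-state value of $D$ exceeds its value at temperature $2t$ by at least $25\%$, and for sufficiently large $U$ heating reduces $D$ by a factor greater than $5.2$.
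\end{abstract}

\maketitle

The doublon fraction $D$, the fraction of atoms on doubly occupied sites, is one of the most accessible observables of a fermionic Hubbard (FH) gas. A doublon costs the energy $U$, so one expects heating to create more of them. The opposite behavior is called the Pomeranchuk effect, after its analog in $^3$He, and it is the basis of interaction-induced adiabatic cooling~\cite{werner}. Wang \textit{et al.}~\cite{wang} observed it in a homogeneous three-dimensional (3D) SU(2) gas at half filling, for $U/t\simeq6$, $8$, and $10$, where $t$ is the hopping. Their measurement raises two questions: how widely does the effect occur in the model, and how large can it be?

A minimum in $D(T)$ has been found with dynamical mean-field theory and related methods~\cite{werner,dare,fuchs,deleo} and with quantum Monte Carlo simulations~\cite{song,lu}. The anomalous slope has also been seen numerically at selected dopings~\cite{deleo,doped}. At half filling and large $U$ it is attributed to antiferromagnetic correlations~\cite{gorelik}, and at intermediate $U$ it is weak enough that its significance has been disputed~\cite{paiva}. These studies rely on approximations or on finite lattices. Rigorous work has determined the dilute ground-state energy~\cite{giuliani,sy}. For the strongly coupled half-filled model, it has recently established the scaling $D\sim(t/U)^2$~\cite{miyao} and ground-state N\'eel order~\cite{mishra}. These theorems do not determine the sign of $\partial D/\partial T$.

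In this Letter, we prove the Pomeranchuk effect for the SU(2) model on the infinite cubic lattice. Set $t=k_{\rm B}=1$. We say that the effect occurs at filling $n$ and repulsion $U$ if $D(T_1)>D(T_2)$ for some $0<T_1<T_2$, with $n$ held fixed. We show that there are positive constants $n_0$, $U_{\rm s}$, $U_{\rm w}$, and $\delta$ such that it occurs
\begin{itemize}
\item[(A)] for every $U>0$, if $0<\min(n,2-n)<n_0$;
\item[(B)] for every $0<n<2$, if $U>U_{\rm s}$;
\item[(C)] for $|n-1|<\delta$, if $0<U<U_{\rm w}$.
\end{itemize}
We also bound its size. Let $\epsilon_k=-2\sum_{i=1}^3\cos k_i$, let $\int_k$ be the Brillouin-zone average, and let $\gamma=\int_k(12+2\epsilon_k)^{-1}=0.12636\ldots$ be Watson's integral~\cite{watson}. Then
\begin{align}
\lim_{n\to0}\frac{D(T=0)}{D(T=2)}&\ge\left(\frac{1+2U/13}{1+\gamma U}\right)^2,\label{size}\\
\liminf_{U\to\infty}\lim_{n\to0}\frac{D(T=0)}{D(T=\sqrt U)}&\ge\frac1{12\gamma^2}=5.21\ldots.\label{five}
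\end{align}
The right side of Eq.~(\ref{size}) exceeds $1$ for all $U>0$. At $U=6$, $8$, and $10$ it exceeds $1.19$, $1.23$, and $1.25$, respectively.

Our starting point is the Hamiltonian
\begin{equation*}
H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.})+U\sum_xn_{x\uparrow}n_{x\downarrow}
\end{equation*}
on periodic boxes, with the thermodynamic limit taken first. Write $\beta=1/T$ and $\nu=n/2$. The free energy per site $f(T,n,U)$ is concave in $U$. The doublon density is $d=\partial_Uf$, and $D=d/\nu$. At $T=0$ either one-sided derivative may be used. Particle-hole symmetry gives $d(2-n)=d(n)+1-n$, so we take $n\le1$.

Each expansion used below converges uniformly in the volume and gives a pressure $p(\mu,U)$ that is continuously differentiable. If $\partial_\mu p=n$, then $f(T,n,U')\ge\mu n-p(\mu,U')$, with equality at $U'=U$. Concavity of $f$ then gives $d=-\partial_Up=\langle n_{0\uparrow}n_{0\downarrow}\rangle$. We may therefore calculate in the grand-canonical ensemble, with fugacity $z=e^{\beta\mu}$.

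We first treat the dilute gas. Consider two independent continuous-time random walks, with unit jump rate to each neighbor, that start at the origin and are conditioned to return there at time $\beta$. Let $L$ be the total time during which they share a site, and put $R(\beta,U)=\E e^{-UL}$. We claim that, for fixed $\beta$ and small $\nu$,
\begin{equation}
\frac d{\nu^2}=R(\beta,U)+O\!\left(\frac{\nu u}{(1+U)^2}\right),\quad u=\min(U,1),\label{virial}
\end{equation}
uniformly in $U>0$. The leading term is a lattice counterpart of the second virial coefficient of the contact~\cite{hu}. The uniform remainder will make $n_0$ independent of $U$.

To prove Eq.~(\ref{virial}), we use Ginibre's representation of the partition function as a gas of loops~\cite{ginibre}. A loop $\omega$ has a spin, a winding number $j_\omega\ge1$, and a closed lattice path of duration $j_\omega\beta$. The activity measure $M$ sums over these data and integrates over the jump times, with weight $(-1)^{j-1}z^j/j$. Loops interact through $e^{-UL(\omega,\omega')}$. For opposite spins, $L\le\beta j_\omega j_{\omega'}$ is the collision time summed over pairs of windings. For equal spins, $L=0$. Let $M_0$ be the measure for loops of given spin that start at the origin, without the factor $1/j$. Then
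\begin{align}
\nu&=\int M_0(\dd\omega)\,\Xi(\omega),\nonumber\\
d&=\iint M_0(\dd\omega)M_0(\dd\omega')\,e^{-UL(\omega,\omega')}\,\Xi(\omega,\omega').\label{loops}
\end{align}
Here $\omega$ and $\omega'$ have opposite spins, and $\Xi$ is the ratio of the partition functions with and without the interaction with the indicated loops.

Let $r_\omega$ be one plus the number of jumps, which bounds the number of sites visited. By translation invariance and $re^r\le e^{2r}$, the loops $\eta$ that visit a site of $\omega$ satisfy
\begin{equation}
\int|M|(\dd\eta)\,j_\eta e^{r_\eta}\le2e^2r_\omega\sum_{j\ge1}\big(|z|e^{6e^2\beta}\big)^j\le r_\omega\label{kp}
\end{equation}
in the complex disk $|z|\le e^{-6e^2\beta}/16$. In particular, $\int|M|(\dd\eta)(1-e^{-UL(\omega,\eta)})e^{r_\eta}\le r_\omega$. For a repulsive gas, this condition implies convergence of the cluster expansion and $|\Xi(\eta)|\le e^{r_\eta}$ (Theorem 1 of Ref.~\cite{ueltschi04}).

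The condition remains true as we interpolate linearly between $M$ and $Me^{-UL(\omega,\cdot)-UL(\omega',\cdot)}$. Differentiating the logarithm of the partition function along this interpolation and using Eq.~(\ref{kp}), we obtain
\begin{equation}
|\ln\Xi(\omega,\omega')|\le\sum_{\alpha=\omega,\omega'}r_\alpha\min(1,\beta Uj_\alpha),\label{xi}
\end{equation}
and likewise for one loop. Thus $\nu$ and $d$ are analytic and uniformly bounded in the disk. For $U\le1$ they differ by $O(U)$ from their values at $U=0$, where $d=\nu^2$.

For $U\ge1$, note that both loops in Eq.~(\ref{loops}) sit at the origin until either one jumps, and again during a final interval. Hence $L\ge\theta_1+\theta_2$, where $\theta_1$ and $\theta_2$ are the lengths of these intervals, each capped at $\beta/2$. Bound $|\Xi|$ by $e^{r_\omega+r_{\omega'}}$ and drop the requirement that the paths close. The jumps then form Poisson processes of combined rate $12e$, with total weight $e^2(|z|e^{6e\beta})^{j_\omega+j_{\omega'}}$, which is summable. The $\theta_i$ become independent, with $\E e^{-U\theta_i}\le12e/U+e^{-\beta U/2}$. It follows that $d=O(U^{-2})$ in the disk.

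Together, these estimates show that $F(z)=(1+\gamma U)^2d-\nu^2$ is $O(u)$ in the disk for all $U$. Put $P(\beta)=I_0(2\beta)^6$, where $I_0$ is the modified Bessel function. The lowest orders of Eq.~(\ref{loops}) are $\nu^2=Pz^2+O(z^3)$ and $d=PRz^2+O(z^3)$. Cauchy's estimate gives $F=Pz^2[(1+\gamma U)^2R-1]+O(uz^3)$, where the bracket is itself $O(u)$. Division by $(1+\gamma U)^2\nu^2$ proves Eq.~(\ref{virial}).

Statement (A) now follows from two inequalities, valid for all $U>0$:
\begin{align}
R(\tfrac12,U)&\le(1+2U/13)^{-2},\label{hot}\\
R(\beta,U)&\ge(1+U/7)^{-2}\quad\text{for }\beta\ge\beta_1,\label{cold}
\end{align}
where $\beta_1$ does not depend on $U$. The right sides differ by at least a constant times $u/(1+U)^2$. This dominates the remainder in Eq.~(\ref{virial}) for $n<n_0$, so we can take $T_1=1/\beta_1$ and $T_2=2$.

For Eq.~(\ref{hot}), let $S\le L$ be the time before the first jump of either walk plus the time after the last one. If neither walk jumps, set $S=\beta$. The probability of no jump in $[0,s_1]\cup[\beta-s_2,\beta]$ is $P(\beta-s_1-s_2)/P(\beta)$. Therefore $S$ has density $sP''(\beta-s)/P(\beta)$ on $(0,\beta)$ and an atom of mass $1/P(\beta)$ at $\beta$. Its mean is
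\begin{equation*}
\E S=\frac{2\int_0^\beta P(s)\,\dd s-\beta}{P(\beta)}.
\end{equation*}
Take $\beta=1/2$ and $\lambda=13/2$. The values $I_0(1)=1.26606\ldots$ and $I_1(1)=0.56515\ldots$ give $P<4.119$ and $P''/P<38<\lambda^2$. The Taylor bound $P(s)\ge1+6s^2+\frac{33}2s^4+\frac{83}3s^6$ gives $\int_0^{1/2}P>0.884$. Hence $\E S>1.268/4.119>2/\lambda$.

We compare $S$ with a variable $Y$ of density $\lambda^2se^{-\lambda s}$ and mean $2/\lambda$, using the sign-change method of Karlin and Novikoff~\cite{kn}. On $(0,\beta)$ the ratio of the densities is $P''(\beta-s)e^{\lambda s}/[\lambda^2P(\beta)]$. It starts below $1$, and it is convex because $P''$ is a positive mixture of exponentials. So, for some $s_0\le\beta$, the law of $S$ minus that of $Y$ is nonnegative on $[s_0,\beta]$ and nonpositive elsewhere. Let $\ell$ be the line that meets $e^{-Us}$ at $s_0$ and $\beta$, or the tangent if these coincide. By convexity, $e^{-Us}-\ell(s)$ has the opposite sign pattern. Since $\ell$ decreases,
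\begin{equation*}
\E e^{-US}-\E e^{-UY}\le\ell(\E S)-\ell(\E Y)\le0.
\end{equation*}
As $\E e^{-UY}=(1+U/\lambda)^{-2}$, this proves Eq.~(\ref{hot}).

For Eq.~(\ref{cold}), first let $U\le1$. The transition probability of one walk obeys $g_\tau(x)\le g_\tau(0)\sim(4\pi\tau)^{-3/2}$. Thus
\begin{align*}
\E L&=\int_0^\beta\sum_x\frac{g_\tau(x)^2g_{\beta-\tau}(x)^2}{g_\beta(0)^2}\,\dd\tau\\
&\le2\int_0^{\beta/2}g_{2\tau}(0)\frac{g_{\beta-\tau}(0)^2}{g_\beta(0)^2}\,\dd\tau\longrightarrow2\gamma
\end{align*}
as $\beta\to\infty$, by dominated convergence. For large $\beta$, Jensen's inequality gives $R\ge e^{-0.26U}\ge(1+U/7)^{-2}$.

For $U\ge1$, we use the Feynman-Kac identity $PR=\langle0,0|e^{-\beta H}|0,0\rangle$ for two atoms at the origin. At total momentum $K$, the interaction is a rank-one perturbation of $E_{K,q}=-4\sum_i\cos(K_i/2)\cos q_i$. The free local resolvent is
\begin{equation*}
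\Pi(K,E)=i\int_0^\infty e^{iEs}\prod_{l=1}^3J_0\big(4s\cos(K_l/2)\big)\,\dd s.
\end{equation*}
It is jointly continuous near $K=0$, since the integrand is $O(s^{-3/2})$, and $\Pi(0,-12)=\gamma$. The interacting local resolvent is $\Pi/(1+U\Pi)$, whose imaginary part is ${\rm Im}\,\Pi/|1+U\Pi|^2$. Keeping only the continuous spectrum, we find
\begin{equation*}
R\ge\frac1{P(\beta)}\int_K\int_q\frac{e^{-\beta E_{K,q}}}{|1+U\Pi(K,E_{K,q})|^2}.
\end{equation*}
We have $|\Pi|\le0.13$ in a neighborhood of $K=q=0$. For large $\beta$, this neighborhood carries at least $98\%$ of the free Boltzmann weight. Hence $R\ge0.98(1+0.13U)^{-2}\ge(1+U/7)^{-2}$, which completes the proof of (A).

To obtain the size of the effect, we use the theorem of Giuliani~\cite{giuliani} and of Seiringer and Yin~\cite{sy}. At fixed $U$ and equal spin densities $\nu\to0$, the ground-state energy per site exceeds the free value by $\nu^2U/(1+\gamma U)+o(\nu^2)$. By SU(2) symmetry, this is the lowest energy at filling $2\nu$. When concave functions converge to a differentiable limit, their derivatives converge, so $d(T=0)/\nu^2\to(1+\gamma U)^{-2}$. Equations~(\ref{virial}) and (\ref{hot}) now give Eq.~(\ref{size}). Moreover, $P''$ is increasing, so the law of $S$ yields
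\begin{equation*}
R(\beta,U)\le e^{-\beta U}+\frac{P''(\beta)}{P(\beta)U^2}.
\end{equation*}
At $\beta=U^{-1/2}$ the right side is $[12+o(1)]/U^2$, which proves Eq.~(\ref{five}).

We next turn to strong coupling at arbitrary filling. We show that, for a small constant $\beta_0$ and $8\ln U/U\le\beta\le\beta_0$, with $U$ large,
\begin{align}
U^2d={}&3n^2+\tfrac32n^2(1-n)(7-4n)\beta^2\nonumber\\
&+C(n)\beta/U+O(\beta^4+U^{-2}),\label{strong}
\end{align}
uniformly in $0<n\le1$. Here $C$ is a polynomial with $C(1)=9$. The hopping series is known to high order~\cite{henderson}. What we need is a remainder small enough to fix the sign of the temperature dependence, and we derive the required terms for completeness.

Since $n\le1$, we can take $\mu\le U/2$. The atomic density matrix $\rho$ then gives a doublon the probability $p_2\le e^{-\beta U/2}$. Expand in a complex hopping $t$, and group the hops into connected sets of bonds, as in Ref.~\cite{ueltschi99}. Up to a sign, each term factorizes into one-site traces ${\rm Tr}(\rho^{s_0}c^\#\rho^{s_1}\cdots c^\#\rho^{s_k})$, where $c^\#$ is a creation or annihilation operator and $\sum_is_i=1$. By H\"older's inequality these have modulus at most $1$, so each bond contributes at most $e^{4\beta|t|}-1$. The cluster expansion therefore converges for $|\beta t|\le2\beta_0$, with $\beta_0$ independent of $U$ and $\mu$. In that disk $n$ and $d$ are bounded, analytic, and even in $t$.

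Inserting $n_{0\uparrow}n_{0\downarrow}$ improves the H\"older bound at the origin to $p_2^{s_0+s_k}$. With $\kappa=24\beta|t|$, the hops on the six bonds at the origin then sum to at most $(1+\kappa)p_2+\kappa^2e^\kappa/\ln^2p_2$. The other bonds are summed as before, so $d=O((\beta U)^{-2})$ throughout the disk. By Cauchy's estimate at $t=1$, truncating $d$ after order $t^4$ costs $O(\beta^4/U^2)$, and truncating $n$ after order $t^2$ costs $O(\beta^4)$.

The retained Taylor coefficients involve clusters of at most four hops, so they equal those of a fixed $6^3$ torus. There we block-diagonalize $H$ in the doublon number, order by order in $t$~\cite{mgy}. Blocks containing doublons change the coefficients of $n$ and $d$ by $O(e^{-\beta U/2})=O(U^{-4})$. The block without doublons is
\begin{equation*}
H_1-V/U+H_3/U^2+H_4/U^3+\cdots.
\end{equation*}
Here $H_1$ is the projected hopping, and $H_k$ is of order $t^k$ and independent of $U$. The operator $V$ is the projection of $\sum_x\sum_{y,y'}b^\dagger_{xy'}b_{xy}$, where $y$ and $y'$ are neighbors of $x$ and $b_{xy}=c_{x\downarrow}c_{y\uparrow}+c_{y\downarrow}c_{x\uparrow}$. Note that $b^\dagger_{xy}b_{xy}$ is twice the singlet projector.

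In the unperturbed state, sites are independently occupied with probability $\bar n=2z/(1+2z)$ and carry random spins. Put $h=1-\bar n$. Through fourth order, the cumulant expansion reads
\begin{align}
\beta p={}&\ln(1+2z)+3\bar nh\beta^2+3\bar n^2\beta/U\nonumber\\
&+a_4\beta^4+a_3\beta^3/U+a_2\beta^2/U^2+a_1\beta/U^3,\label{pressure}
\end{align}
where the $a_k$ are polynomials in $\bar n$. Per site, $a_3=\frac12{\rm Cov}(H_1^2,V)$. At $\bar n=1$ the hopping $H_1$ vanishes and $V$ is four times the sum of the singlet projectors. These are pairwise uncorrelated, so $a_2(1)=\frac12{\rm Var}\,V=\frac12\cdot16\cdot3\cdot\frac3{16}=\frac92$.

Three kinds of processes contribute to $a_3$. First, the terms with $y=y'$ give half the covariance of $\sum_{\langle xy\rangle}(n_x+n_y-2n_xn_y)$ and $\sum_{\langle xy\rangle}n_xn_y$. Per site this is $18\bar n^2h(1-2\bar n)-3\bar n^2h^2$. Second, a term with $y\ne y'$ needs a singlet on $xy$ and a hole at $y'$, which has probability $\bar n^2h/4$. It moves the singlet with amplitude $2$, and two hops through $x$ undo the move with amplitude $1$. The 30 ordered pairs $(y,y')$ give $\frac{15}2\bar n^2h$. Third, for 24 of these pairs the move can also be undone through the fourth corner of a plaquette. The amplitude is $1$ if that corner is empty. If it is occupied, two fermions are exchanged and the spin-averaged amplitude is $-\frac12$. These processes give $6\bar n^2h(h-\bar n/2)$. In total,
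\begin{equation*}
a_3=18\bar n^2h(1-2\bar n)+\tfrac32\bar n^2h(7-4\bar n).
\end{equation*}
Differentiating Eq.~(\ref{pressure}), we obtain, up to $O(\beta^4+U^{-2})$,
\begin{align*}
n&=\bar n+\bar nh\,[3(1-2\bar n)\beta^2+6\bar n\beta/U],\\
U^2d&=3\bar n^2+a_3\beta^2+2a_2\beta/U.
\end{align*}
Eliminating $\bar n$ cancels the first term of $a_3$ and gives Eq.~(\ref{strong}), with $C(n)=2a_2(n)-36n^3(1-n)$.

Now take $T_1=\sqrt U/2$ and $T_2=\sqrt U$. Then $U^2[d(T_1)-d(T_2)]$ equals
\begin{equation*}
\frac{9n^2(1-n)(7-4n)}{2U}+\frac{C(n)}{U^{3/2}}+O(U^{-2}).
\end{equation*}
On some interval $[n_1,1]$, the first term is nonnegative and $C\ge8$. On $[n_0,n_1]$, the first term dominates. The difference is therefore positive on all of $[n_0,1]$ for large $U$. Together with (A), this proves (B).

Finally, we consider weak coupling. At fixed $\beta$, the perturbation series in $U$ has a positive radius of convergence, uniformly in the volume and locally uniformly in $\mu$~\cite{pedra}. Write the interaction as $U\sum_x(n_{x\uparrow}-\nu)(n_{x\downarrow}-\nu)$, absorbing the difference into $\mu$. The density then has no first-order shift, and Wick's theorem gives
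\begin{equation}
d=\nu^2-U\!\int_0^\beta\!\sum_xG_x(\tau)^2G_x(\beta-\tau)^2\,\dd\tau+O(U^2).\label{weak}
\end{equation}
Here $G_x(\tau)=\int_ke^{ikx}e^{-\tau(\epsilon_k-\mu)}/(1+e^{-\beta(\epsilon_k-\mu)})$ is the free propagator at filling $n$. At half filling, $\mu=0$ and $|G_x(\beta-\tau)|=|G_x(\tau)|$. With $\Gamma_x=2G_x$,
\begin{equation*}
D=\frac12-\frac U8A(\beta)+O(U^2),\quad A=2\int_0^{\beta/2}\!\sum_x\Gamma_x^4\,\dd\tau.
\end{equation*}
We will show that
\begin{equation}
A(0.8)>0.368,\qquad\lim_{\beta\to\infty}A(\beta)<0.364.\label{gap}
\end{equation}
The first-order coefficient in Eq.~(\ref{weak}) is continuous in $n$. Hence Eq.~(\ref{gap}) implies (C), with $T_2=1.25$ and a sufficiently small fixed $T_1$.

Both bounds use the classical method of moments~\cite{ks}. Let $X=|\epsilon_k|$, with $k$ uniformly distributed. Counting closed walks gives $\E X^2=6$, $\E X^4=90$, and $\E X^6=1860$. The two-point Gauss rule for $v=X^2$ has nodes $(110\mp\sqrt{7510})/9$, with weights $0.82310$ and $0.17690$ to five decimals. It underestimates $\E\varphi(v)$ whenever $\varphi^{(4)}\ge0$. Taking $\varphi=-\sqrt v$ gives $\E X<2.16$.

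At $\beta=0.8$ we have $\Gamma_0(0.4-s)=\E[\cosh(sX)/\cosh(0.4X)]$. For $|s|\le0.4$, the product formula for $\cosh$ shows that this ratio is completely monotone in $v$. Thus
\begin{equation*}
\Gamma_0(0.4-s)\ge0.6775\cosh(1.610s)+0.0532\cosh(4.674s).
\end{equation*}
The fourth power of the right side is convex, so the midpoint rule with step $0.1$ underestimates its integral. Keeping only $x=0$, we find
\begin{equation*}
A(0.8)\ge0.2\,(0.734^4+0.764^4+0.826^4+0.929^4)>0.368.
\end{equation*}

The second bound requires control of the density of states. For the square lattice it is $\mathbf K(k)/2\pi^2$ at energies $|E|<4$, where $k^2=1-E^2/16$. Comparison of Taylor coefficients gives $\mathbf K(k)\le\frac\pi2-\frac12\ln(1-k^2)=\frac\pi2+\ln(4/|E|)$, and the last expression stays positive for $|E|\le8$. The cubic density of states at $\epsilon$ is the average over $q$ of the square-lattice density at $E=\epsilon+2\cos q$. By Jensen's formula, the average of $\ln|\epsilon+2\cos q|$ is nonnegative. The cubic density is therefore at most $(\frac\pi2+\ln4)/2\pi^2<0.15$, and $X$ has density below $0.3$.

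Let $\bar X$ have density $0.3$ on $[0,8/3]$ and an atom of mass $0.2$ at $9/2$. Then $\E\bar X^2=5.94\ldots<6$ and $\E\bar X^4=90.10\ldots>90$. We claim that
\begin{equation}
m(\tau)\equiv\E e^{-\tau X}\le\bar m(\tau)\equiv\E e^{-\tau\bar X}.\label{laplace}
\end{equation}
Let the quadratic $Q(v)$ interpolate $\varphi(v)=e^{-\tau\sqrt v}$ at $(8/3)^2$ and doubly at $(9/2)^2$. Since $\varphi'''<0$, the difference $\varphi-Q$ is nonnegative below the first node and nonpositive above it. By the density bound, its mean does not decrease when $X$ is replaced by $\bar X$. Neither does the mean of $Q$, whose linear coefficient is negative and whose quadratic coefficient is positive. This proves Eq.~(\ref{laplace}). Letting $\tau\to0$ also gives $\E X\ge\E\bar X>1.96$.

For $\tau\le\beta/2$, the Fourier transform of $\Gamma$ is bounded by $2e^{-\tau|\epsilon_k|}$. As $\beta\to\infty$ it tends to $(1+{\rm sgn}\,\epsilon_k)e^{-\tau|\epsilon_k|}$. Write $m_2=m(2\tau)$. Since $\sum_x\Gamma_x^4\le16m_2^2$ is integrable, we can take this limit inside $A$. The two terms of the limit live on the even and odd sublattices, and on each $\sum\Gamma_x^2=m_2$. On the even sublattice, $|\Gamma_x|\le\Gamma_0=m$. On the odd one, the six nearest neighbors contribute $w=(\E Xe^{-\tau X})^2/6$ to the sum of squares. Every $x\ne0$ has at least six images under cubic symmetry, so
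\begin{align}
\sum_x\Gamma_x^4\le{}&m^4+(m_2-m^2)\min\Big(m^2,\frac{m_2-m^2}6\Big)\nonumber\\
&+\frac{m_2^2}6-\frac{w(m_2-w)}3.\label{orbit}
\end{align}
The first line is nondecreasing in both $m^2$ and $m_2$ on the domain $m^2\le m_2$. Except in the last term, we may therefore replace $m$ and $m_2$ by their barred versions, and then bound the minimum by its second entry.

Twice the integral of the resulting expression is $\frac38(\frac73B_4-\frac23B_3+\frac13B_2)$. Here $B_4$, $B_3$, and $B_2$ are the mean reciprocals of $\xi_1+\xi_2+\xi_3+\xi_4$, $\xi_1+\xi_2+2\xi_3$, and $\xi_1+\xi_2$, respectively. The $\xi_i$ are independent copies of $3\bar X/8$, which is uniform on $[0,1]$ with probability $0.8$ and equals $27/16$ otherwise. Conditioning on which variables are uniform gives
\begin{align*}
B_2={}&1.28\ln2+0.32\ln\tfrac{43}{27}+\tfrac{0.04}{3.375}<1.0481,\\
B_3\ge{}&0.512\,(8\ln2-\tfrac92\ln3)+\tfrac{0.256}{3.1875}\\
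&+\tfrac{0.16}{4.375}+\tfrac{0.064}{5.5625}+\tfrac{0.008}{6.75}>0.4374,\\
B_4\le{}&0.4096\,(0.5573+0.3237)+0.1536\,(0.2307)\\
&+0.0256\,(0.1803)+0.0016\,(0.1482)<0.4012.
\end{align*}
In $B_3$, the first term is exact and the rest follow from Jensen's inequality. In $B_4$, four uniform variables give $(88\ln2-54\ln3)/3<0.5573$. A sum with $j<4$ uniform variables is symmetric about its mean $\sigma$, so its mean reciprocal is at most $1/\sigma+j/[12\sigma(\sigma^2-j^2/4)]$. Altogether, these terms contribute less than $0.3728$ to $A(\infty)$.

It remains to include the last term of Eq.~(\ref{orbit}). Jensen's inequality for the $X$-weighted distribution gives $\E Xe^{-\tau X}\ge(\E X)e^{-6\tau/\E X}$, so $w\ge0.64e^{-6.13\tau}$. Since $X$ and $e^{-\tau X}$ are negatively correlated, $w\le(2.16)^2m^2/6$. Hence $m_2-w\ge0.22m^2\ge0.22e^{-4.32\tau}$. The last term thus lowers the bound by at least $\frac23(0.64)(0.22)/10.45>0.0089$. This proves Eq.~(\ref{gap}), and with it (C).

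In summary, the homogeneous 3D SU(2) Hubbard model exhibits the Pomeranchuk effect at every repulsion when the gas is dilute, at every filling when the repulsion is strong, and around half filling when it is weak. The dilute result shows that the effect needs neither quantum degeneracy nor extended antiferromagnetic correlations. Two-body scattering on the lattice suffices, and it can change $D$ more than fivefold. The results have limits. The thresholds in (A)--(C) are not evaluated, and we do not establish the effect at the half-filled, intermediate-coupling points of Ref.~\cite{wang}, or the further decrease of $D$ seen there at the lowest entropies. Extending (C) to all fillings would follow from an inequality for the free-fermion integral in Eq.~(\ref{weak}). On the experimental side, $D$ is of order $n$ in a dilute gas, so radio-frequency spectroscopy, which resolves small doublon fractions~\cite{wang}, is a natural way to test Eq.~(\ref{size}).

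\end{document}
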